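\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}\quad}
\newcommand{\alg}[1]{\textbf{#1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\dent}{\mathsf{h}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\SINR}{\mathrm{SINR}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title{Wireless Capacity with Arbitrary Codes in Fading Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\small
Algorithms for wireless capacity are usually analyzed in the SINR model, where a receiver treats all other transmissions as noise. We ask how much the same links can carry when any code may be used. The $n$ links are placed arbitrarily in the plane with path loss exponent $\alpha>2$, or in any fading metric. The channels undergo Rayleigh fading that only the receivers observe, and the senders know the mean gains up to a constant factor. We determine the Shannon sum capacity of every such network up to a constant factor, with no additive loss and no dependence on $n$ or on the signal-to-noise ratio (SNR). It is a sum of packing numbers, one for each distance scale, and a greedy algorithm finds a layered code that attains it.

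From this we obtain the worst-case price of the SINR model. Scheduling with power control achieves every point of the Shannon capacity region up to a factor of $O(\log\log\Gamma)$, where $\Gamma$ is $n$ times the largest SNR of a link. This factor is best possible, even for the total rate of equal-length links on a line.
\end{abstract}

\maketitle

\section{Introduction.}

How much information can a given set of wireless links carry? Since the work of Gupta and Kumar \cite{GK00}, the algorithmic answer has been sought in the SINR model, in which the quality of a link is the ratio of its signal to the sum of interference and noise. Halld\'orsson and Mitra \cite{HM11} and Kesselheim \cite{Kes11} showed that the largest set of links that can operate together in this model can be approximated within a constant factor, however the links are placed.

The SINR model, however, describes one particular receiver. Interference consists of codewords. A receiver may decode some of them and subtract them, and senders may design their codes so that this is possible, or so that several interferers occupy the space of one. An algorithm that is optimal in the SINR model could thus be far from what the network allows. The true limit is the \emph{Shannon capacity region} of the interference channel formed by the links, which is not known exactly even for two links.

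Two questions arise. First, can the Shannon capacity of an arbitrary placement of links be approximated as well as its SINR capacity can? Second, how much is lost by working in the SINR model?

Both questions depend on what the senders know. If they know all fading coefficients exactly as they occur, then interference alignment gives each link about half of its interference-free rate, wherever the other links are \cite{NGJV12}. We take the view that underlies the SINR model: the senders know the geometry, and the geometry predicts the mean gains approximately. The receivers know their channels exactly. Messages travel in a single hop, without feedback.

\subsection{Our Contributions.}

We answer both questions for fading metrics, which include the plane with $\alpha>2$.

We show that the sum capacity of every set $L$ of links is
\[ \Theta\Big(\sum_k N_k(L)\Big)\ . \]
Here $N_k(L)$ is the largest number of links with senders $2^k$ apart, among those that are no longer than $2^k$ and have enough power available to reach distance $2^k$ (Theorem~\ref{thm:sum}). The hidden constants do not depend on the number of links, their lengths, or the power. A polynomial-time algorithm approximates the sum capacity within a constant factor and specifies a code that attains it.

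We then compare the whole capacity region with the rates that scheduling and power control can reach when interference is treated as noise. The two differ by a factor of $O(\log\log\Gamma)$ for every traffic pattern (Theorem~\ref{thm:region}), and by a factor of $\Omega(\log\log\Gamma)$ on some instances (Theorem~\ref{thm:lower}). Thus, coding can beat every SINR schedule by an unbounded factor, but that factor is only doubly logarithmic. To our knowledge, these are the first constant-factor characterization of the sum capacity, and the first tight comparison with the SINR model, for arbitrary placements at finite SNR.

The main new tool is a potential function for arbitrary codes. It measures how costly it is to describe the transmitted codewords, as heard from a given place. The potential changes by $O(1)$ per channel use when the listener moves by one step in a hierarchical partition of the space. When a group of decodable messages is removed, it drops by their total rate, less $O(1)$. A walk through the hierarchy then bounds the total rate of any code.

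The uncertainty in the mean gains may be any fixed factor $\kappa>1$. It is used in one step of the upper bound. If the mean gains are known exactly, our proof gives the same upper bound plus $O(1)$ per link; we do not know whether that term can be removed. We do not treat general metrics or $\alpha\le 2$ in the plane, and we have not optimized the constants.

\subsection{Related Work.}

The worst-case study of the SINR model began with Moscibroda and Wattenhofer \cite{MW06}. Constant-factor algorithms for capacity were given for uniform power in the plane \cite{GHWW09}, for length-monotone, sub-linear power in general metrics \cite{HM11}, and for power control \cite{Kes11}. Fading metrics were introduced in \cite{Hal12}. Halld\'orsson and Tonoyan used conflict graphs to approximate scheduling and weighted capacity \cite{HT15}, also with variable rates \cite{HT17}. All of these compare against the optimum within the SINR model. In Section~\ref{sec:region} we use the power assignment of \cite{Kes11} and conflict graphs of the type in \cite{HT15}.

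In information theory, the capacity of two links is known to within one bit \cite{ETW08}, by means of the layered codes of Han and Kobayashi \cite{HK81}. For $n$ links, treating interference as noise is optimal to within $\log 3n$ bits per link when interference is sufficiently weak \cite{GNAJ15}. Naderializadeh and Avestimehr \cite{NA14} derived from this a scheduler that achieves a fraction of the capacity region of randomly placed links, up to an additive gap. Baccelli, El Gamal and Tse \cite{BET11} found the capacity region when senders are restricted to point-to-point Gaussian codes. Scaling laws for networks with relaying \cite{XK04,OLT07,NGS09} concern a different problem.

Closest to our upper bound is the \emph{aligned image sets} method of Davoodi and Jafar \cite{DJ16}. It compares the entropies seen by two receivers when the senders have imprecise channel knowledge. Each comparison incurs an error of order $\log\log\mathrm{SNR}$, which vanishes in the high-SNR limit for a fixed number of links but would rule out a constant factor here. We keep its idea of counting codewords that collide at a receiver, which is also the idea of Kaufman's proof of the projection theorem \cite{Kau68}. We remove the error term by first conditioning on an optimal lossy description of the codewords. Chan, Wang and Jafar \cite{CWJ20} showed that, at high SNR, \emph{cooperating} senders can gain a factor of $\Theta(\log n)$ over treating interference as noise. Our lower bound uses a geometric version of their hierarchical network, without cooperation.

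\section{Model and Preliminaries.}
\label{sec:model}

An instance is a set $L$ of $n$ links. Link $v$ has a sender $s_v$ and a receiver $r_v$ in a metric space with distance $d$. We write $d_{uv}=d(s_u,r_v)>0$, and $\ell_v=d_{vv}$ for the length of $v$. The space is a \emph{fading metric} for the path loss exponent $\alpha$: for some constant $0<m<\alpha$ and all $q\ge1$, a ball of radius $qr$ contains $O(q^m)$ points of mutual distance at least $r$. If such points are all at distance at least $qr$ from $x$, then summing over dyadic annuli gives
\begin{equation}
\label{eq:packing}
 \sum_y d(x,y)^{-\alpha}=O(q^{m-\alpha}r^{-\alpha})\ .
\end{equation}

All senders have the same average power budget. We choose units so that this budget and the noise power are both $1$. As is usual, we assume that each link is within range, i.e., $\ell_v\le1$. Let $\Gamma=\max\{16,\ n\max_v\ell_v^{-\alpha}\}$. Rates are in nats, and $\log$ is to base $2$.

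\myparagraph{Codes and capacity.}
At time $t$, sender $u$ transmits $X_u(t)\in\mathbb{C}$, and receiver $v$ observes
\[ Y_v(t)=\sum_{u\in L}\sqrt{g_{uv}}\,G_{uv}(t)X_u(t)+Z_v(t)\ , \]
where the $G_{uv}(t)$ and $Z_v(t)$ are independent standard complex Gaussians. Fix a constant $\kappa>1$. The mean gains $g=(g_{uv})$ are \emph{admissible} if $\kappa^{-1}\le g_{uv}d_{uv}^\alpha\le\kappa$ for all $u,v$. Receiver $v$ knows all $g_{uv}$ and $G_{uv}(t)$, while the senders know only the instance.

A code of length $T$ with rates $R=(R_v)$ has independent messages $W_v$, each uniform on $\lceil e^{TR_v}\rceil$ values. Sender $v$ maps $W_v$ to a codeword with $\sum_t|X_v(t)|^2\le T$. We allow the codebooks to be chosen by a shared random seed. The vector $R$ is \emph{achievable} if there is a sequence of such codes under which, for every admissible $g$, each receiver recovers its message with probability tending to $1$. The \emph{capacity region} $\calC$ is the closure of the set of achievable vectors, and the \emph{sum capacity} is $\max_{R\in\calC}\sum_vR_v$. Hidden constants depend only on $\alpha$, $\kappa$ and the packing constants of the metric.

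\myparagraph{The SINR region.}
For a vector $p$ of powers, let
\[ \SINR_v(p)=\frac{p_v/\ell_v^\alpha}{1+\sum_{u\ne v}p_u/d_{uv}^\alpha}\ . \]
A \emph{schedule} is a finitely supported random $p$ with $\E p_v\le1$ for all $v$. It gives link $v$ the rate $\E\ln(1+\SINR_v(p))$. The \emph{SINR region} $\calS$ is the closure of the set of non-negative vectors dominated by the rates of a schedule. It is convex.

We repeatedly use that $\ln(1+cx)\ge c\ln(1+x)$ for $0<c\le1$. In particular, our constructions may exceed the power budget by a constant factor, since scaling all powers down then costs a constant factor in rate.

\myparagraph{Layers.}
Suppose that each sender transmits a sum of independent random Gaussian codewords, called \emph{layers}. A receiver wants to decode a set $\calD$ of layers, each of rate $R_0$. Let $\Pi_B$ be the instantaneous received power of a set $B$ of layers, and $\Pi_0$ that of the layers outside $\calD$. By the coding theorem for the fading multiple access channel (see \cite{EK11}), decoding succeeds if $|B|R_0<\E\ln(1+\Pi_B/(1+\Pi_0))$ for all non-empty $B\subseteq\calD$. We use this in the following form.

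\begin{proposition}
\label{prop:mac}
Decoding succeeds if each non-empty $B\subseteq\calD$ contains a layer of mean received power at least $x_B(1+\E\Pi_0)$, where $|B|R_0<\frac1{40}\ln(1+x_B)$.
\end{proposition}

Indeed, with probability at least $1/e-1/4>1/10$, that layer arrives with at least its mean power while $\Pi_0\le4\E\Pi_0$. Using one layer per link shows that $c\,\calS\subseteq\calC$ for a constant $c>0$.

\myparagraph{Scales.}
For $S\subseteq L$ and $v\in S$, let $\mu_v$ be the number of links of $S$ whose senders are within distance $1$ of $s_v$. By taking turns, these links can transmit with power $\mu_v$. Let
\[ a_v=\lceil\log\ell_v\rceil\le0\qquad\text{and}\qquad b_v=\lceil\tfrac1\alpha\log\mu_v\rceil\ge0\ . \]
Link $v$ is \emph{alive} at scale $k\in\mathbb{Z}$ if $a_v\le k\le b_v$. Let $N_k(S)$ be the largest number of links of $S$ that are alive at scale $k$ and whose senders have mutual distance at least $2^k$. Define
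\[ F(S)=\sum_kN_k(S)\ . \]
For example, $F=\Theta(\log\Gamma)$ for $n$ copies of a single link.

\section{Sum Capacity in Fading Metrics.}

We will prove the following.

\begin{theorem}
\label{thm:sum}
The sum capacity of every instance $L$ is $\Theta(F(L))$. A polynomial-time algorithm approximates it within a constant factor, and finds layers and powers that achieve a constant fraction of it.
\end{theorem}

We treat scales below and above the range separately. In the \emph{lower instance}, every $b_v$ is reset to $0$. In the \emph{upper instance}, every $a_v$ is reset to $0$. Their values of $F$ are $\sum_{k\le0}N_k$ and $\sum_{k\ge0}N_k$, respectively, so one of them is at least $F(L)/2$. In both, $\ell_v\le2^{a_v}\le1$.

On either instance we use the greedy algorithm of Fig.~\ref{fig:select}. Throughout, $h_0\ge32$ is a sufficiently large integer constant.

\begin{figure}[htbp]
\begin{quote}
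\begin{tabbing}
\quad\=\quad\=\quad\=\kill
Algorithm \alg{Select}\\
\>The links are given in an order along which $b_v$ is non-increasing.\\
\>$A\leftarrow\emptyset$\\
\>for each link $v$, in order, do\\
\>\>$e_v\leftarrow\min\big\{4^{h_0}2^{b_v},\ \min_{u\in A}\max\{d(s_u,s_v),2^{a_u}\}\big\}$\\
\>\>$h_v\leftarrow\lfloor\frac12\log(e_v/2^{a_v})\rfloor$\\
\>\>if $h_v\ge h_0$ then add $v$ to $A$\\
\>Output $A$ and the \emph{heights} $h_v$, $v\in A$
\end{tabbing}
\end{quote}
\caption{Algorithm for selecting links}
\label{fig:select}
\end{figure}

By construction, for $u,v\in A$,
\begin{gather}
 \max\{d(s_u,s_v),2^{a_u}\}\ge2^{a_v+2h_v}\quad\text{if $u$ precedes $v$,}\label{eq:sep}\\
 a_v+2h_v\le b_v+2h_0\ .\label{eq:cap}
\end{gather}

\begin{lemma}
\label{lem:select}
For every prefix $S$ of the order, $F(S)=O(\sum_{v\in A\cap S}h_v)$, where $F(S)$ is computed from the values $a_v,b_v$ given to the algorithm.
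\end{lemma}

\begin{proof}
Fix $k$. Let $r=4^{h_0}2^k$ and $A_k=\{u\in A\cap S:2^{a_u}\le r,\ b_u\ge k\}$. Suppose that $v\in S$ has $b_v\ge k$ and $e_v<r$. Then $e_v$ is determined by an earlier link $u\in A$. This link belongs to $A_k$, and $d(s_u,s_v)\le e_v$.

We apply this twice. First, a link $v\in S$ that is alive at scale $k$ either lies in $A_k$, or was rejected, in which case $e_v<4^{h_0}2^{a_v}\le r$. So its sender is within distance $r$ of a sender of $A_k$. Second, joining each $v\in A_k$ with $e_v<r$ to its link $u$ gives a forest on $A_k$, whose roots satisfy $2^{a_v}\le r\le e_v$.

By walking around a tree of total length $x$, we can cover its vertices with $1+2x/r$ balls of radius $r$. The balls with doubled radii cover all senders that are alive at scale $k$, and each contributes $O(1)$ to $N_k$. Hence
\[ N_k(S)=O\Big(\big|\{v\in A\cap S:2^{a_v}\le r\le e_v\}\big|+\sum_{v\in A\cap S:\ e_v<r}e_v/r\Big)\ . \]
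Summed over $k$, link $v$ contributes at most $2h_v+2$ to the first term and $2$ to the second.
\end{proof}

\subsection{Achieving the Bound with Layered Codes.}

We order the lower instance by non-decreasing $a_v$, and the upper instance by non-increasing $b_v$. In both cases, $a_v$ is non-decreasing and $b_v$ is non-increasing.

\begin{lemma}
\label{lem:layers}
On either instance, a total rate of $\Omega(\sum_{v\in A}h_v)$ is achievable.
\end{lemma}

The idea is that each link sends about $h_v$ layers of geometrically increasing power. It omits those that would reach a nearby link of smaller height at a level where they can be neither ignored nor decoded.

\begin{proof}
Let $D_{uv}=d(s_u,s_v)$ and $\rho_v=2^{a_v+h_v}$. Since $a_v$ is non-decreasing, (\ref{eq:sep}) gives
\begin{equation}
\label{eq:sep2}
 D_{uv}\ge2^{a_v+2h_v}=2^{h_v}\rho_v\quad\text{if $u$ precedes $v$.}
\end{equation}
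In the upper instance, the role of $v\in A$ is played in turn by the $\mu_v$ links whose senders are within distance $1$ of $s_v$. These groups are disjoint by (\ref{eq:sep2}). In the lower instance, $v$ plays its own role. In both cases, $v$ has power $\Omega(2^{\alpha b_v})$ available and its own mean gain is $\Omega(2^{-\alpha a_v})$. By (\ref{eq:sep2}), the mean gain from another $u\in A$ to $v$ is $\Theta(D_{uv}^{-\alpha})$.

\myparagraph{The code.}
Fix $\gamma\in(m,\alpha)$ such that $\xi=\alpha/\gamma\le17/16$. Link $v$ starts with the layers $j=a_v+1,\ldots,a_v+h_v$, where layer $j$ has power $2^{\gamma j}$. The total power is $O(\rho_v^\gamma)=O(2^{\alpha b_v})$, by (\ref{eq:cap}). Let
\[ \phi_v=2^{(\gamma-\alpha)a_v}\ge1,\qquad t_{vv}=a_v,\qquad t_{uv}=\xi\log D_{uv}-(\xi-1)a_v\quad(u\ne v). \]
The \emph{level} at $v$ of layer $j$ of $u$ is $j-t_{uv}$. A layer of level $y$ arrives at $v$ with mean power $\Omega(2^{\gamma y}\phi_v)$, and with mean power $O(2^{\gamma y}\phi_v)$ if $u\ne v$.

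Say that $u\ne v$ \emph{covers} $v$ if $D_{uv}<\rho_u$. By (\ref{eq:sep2}), $u$ then precedes $v$, and $2^{h_v}\rho_v<\rho_u$. As $a_u\le a_v$, it follows that $h_u>2h_v$. The \emph{parent} of $v$ is the last link that covers $v$, if there is one.

For each link $c$ with a parent $u$, delete the layers $j$ of $u$ with $|j-t_{uc}|<h_c/4$. This deletes at most $h_c/2+1\le3h_c/4$ layers, so at least $\frac14\sum_vh_v$ layers survive. It remains to show that they can all be given the same constant rate.

Fix $v$, and let $c_0=v,c_1,c_2,\ldots$ be the chain in which $c_{i+1}$ is the parent of $c_i$. The radii $\rho_{c_i}$ grow by factors of at least $2^{h_0}$, so $d(s_{c_i},s_v)\le2\rho_{c_i}$. By (\ref{eq:sep2}), therefore,
\begin{equation}
\label{eq:ratio}
 \tfrac12D_{uc_i}\le D_{uv}\le\tfrac32D_{uc_i}\quad\text{if $u$ precedes $c_i$.}
\end{equation}

\myparagraph{Links outside the chain.}
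We claim that such a link $u$ has $D_{uv}\ge\rho_u/2$. This follows from (\ref{eq:sep2}) if $u$ comes after $v$. Otherwise, take the largest $i$ such that $u$ precedes $c_i$. If $u$ covered $c_i$, then $c_{i+1}$ would exist and would equal $u$ or come after it, which is impossible. So $D_{uc_i}\ge\rho_u$, and the claim follows from (\ref{eq:ratio}).

Group these links by the integers $i$ and $k$ with $\rho_u=2^i$ and $2^k\le D_{uv}<2^{k+1}$. Then $k\ge a_v$ and $i\le k+1$. The senders in a group have mutual distance at least $2^i$, so the group has $O(2^{m(k-i)})$ members. The total mean power received from links outside the chain is thus
\[ O\Big(\sum_{k\ge a_v}\sum_{i\le k+1}2^{m(k-i)}2^{\gamma i}2^{-\alpha k}\Big)=O\Big(\sum_{k\ge a_v}2^{(\gamma-\alpha)k}\Big)=O(\phi_v)\ . \]

\myparagraph{Links in the chain.}
Let $c=c_i$ and $u=c_{i+1}$. Since $\rho_v\le\rho_c$, we have $0\le a_v-a_c\le h_c$. With (\ref{eq:ratio}), this gives $|t_{uv}-t_{uc}|\le\xi+(\xi-1)h_c\le h_c/8$. Hence, every surviving layer of $c_{i+1}$ has a level at $v$ of absolute value at least $h_{c_i}/8$. The heights at least double along the chain, so the layers of negative level have total mean power $O(\phi_v\sum_i2^{-\gamma h_{c_i}/8})=O(\phi_v)$.

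Receiver $v$ decodes the set $\calD$ of surviving layers of the chain that have positive level. This includes its own layers, and all levels in $\calD$ are at least $1$. We have shown that $1+\E\Pi_0=O(\phi_v)$.

We next count the layers of $\calD$ of level at most $y$. Let $c_i$ be the last member of the chain that has such a layer. It has at most $y$ of them. If $i\ge1$, then $h_{c_{i-1}}\le8y$, so $c_0,\ldots,c_{i-1}$ together have at most $16y$ layers. The count is thus at most $17y$.

Consequently, each non-empty $B\subseteq\calD$ contains a layer of level at least $|B|/17$. Proposition~\ref{prop:mac} applies with $x_B=\Omega(2^{\gamma|B|/17})$. Since $\ln(1+x_B)=\Omega(|B|)$, we can take $R_0=\Omega(1)$.
\end{proof}

\subsection{A Potential for Arbitrary Codes.}

Fix a code of length $T$ and a value of its seed. We write $\Ent$, $\dent$ and $\Inf$ for entropy, differential entropy and mutual information.

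Let $S$ be a set of links, and let $g=(g_u)_{u\in S}$ be a vector of positive gains. Write $W_S$ for the messages of $S$, and $X=(X_1,\ldots,X_T)$ for their codewords, where now $X_t=(X_u(t))_{u\in S}$. For $x\in\mathbb{C}^S$, let $\|x\|^2=\sum_ug_u|x_u|^2$.

A \emph{description} $z=(y_t,\sigma_t)_{t\le T}$ consists of an estimate $y_t\in\mathbb{C}^S$ and a variance $\sigma_t>0$ for each time. Its cost is
\[ \cost(x,z)=\sum_{t=1}^T\Big(\ln\sigma_t+\frac{1+\|x_t-y_t\|^2}{\sigma_t}-1\Big)\ . \]
The $t$-th term is at least $\ln(1+\|x_t-y_t\|^2)\ge0$. Define the \emph{potential}
\[ \Psi(S,g)=\inf_U\big\{\Inf(W_S;U)+3\,\E\cost(X,U)\big\}\ , \]
where $U$ ranges over finitely valued random descriptions, jointly distributed with $W_S$. Taking $y_t=0$ and $\sigma_t=1+\sum_ug_u$ shows that
\begin{equation}
\label{eq:range}
 0\le\Psi(S,g)\le3T\ln\Big(1+\sum_{u\in S}g_u\Big)\ .
\end{equation}
Multiplying all variances by $\lambda\ge1$ shows that
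\begin{equation}
\label{eq:lip}
 \Psi(S,g')\le\Psi(S,g)+3T\ln\lambda\quad\text{whenever }g'\le\lambda g\ .
\end{equation}

The following is the key property of the potential.

\begin{lemma}[Potential Lemma]
\label{lem:potential}
Let $Y(t)=\sum_{u\in S}\sqrt{g_u}\,G_u(t)X_u(t)+Z(t)$, with independent standard complex Gaussians $G_u(t)$ and $Z(t)$. Then, for every $B\subseteq S$,
\[ \Psi(S,g)-\Psi(S\setminus B,g)\ge\Ent(W_B)-8T-2\,\Ent(W_B\mid Y,G)\ . \]
\end{lemma}

The intuition is as follows. Because of the factor $3$, whatever an optimal description leaves out is spread over at least three complex dimensions per channel use, at every resolution. A receiver sees only one random dimension of it. So whatever the receiver can decode must already be in the description.

We need the standard optimality condition of rate-distortion theory (cf.~\cite{Csi74}). A proof is given in the appendix.

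\begin{lemma}
\label{lem:kkt}
The infimum in $\Psi(S,g)$ is attained by a $U$ such that, for every value $z$ of $U$ and every description $z'$,
\[ \E\big[e^{3\cost(X,z)-3\cost(X,z')}\bigm|U=z\big]\le1\ . \]
\end{lemma}

It implies that, given $U$, the codewords do not concentrate near any point.

\begin{lemma}
\label{lem:spread}
Let $z=(y_t,\sigma_t)_t$ be a value of this $U$, and let $X'$ have the law of $X$ given $U=z$. For any fixed $x$, the numbers $q_t=\sigma_t/(1+\|X'_t-x_t\|^2)$ satisfy $\E\prod_tq_t^2\le(8e^3)^T$.
\end{lemma}

\begin{proof}
For $j\in\{0,1,2,\ldots\}^T$, let $z^j$ be the description whose $t$-th entry is $(y_t,\sigma_t)$ if $j_t=0$, and $(x_t,2^{-j_t}\sigma_t)$ otherwise. Given $X'$, consider the vector $j$ with $j_t=\max\{0,\lfloor\log q_t\rfloor\}$. If $j_t\ge1$, then the $t$-th term of $\cost(X',z^j)$ is at most $\ln\sigma_t-j_t\ln2$, while that of $\cost(X',z)$ is at least $\ln\sigma_t-1$. If $j_t=0$, the two terms are equal. For this $j$, we thus have
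\[ e^{3\cost(X',z)-3\cost(X',z^j)}\ge\prod_te^{-3}8^{j_t}\ . \]
Since $q_t^2\le4\cdot4^{j_t}$, it follows that
\[ \prod_tq_t^2\le(4e^3)^T\sum_j2^{-\sum_tj_t}\,e^{3\cost(X',z)-3\cost(X',z^j)}\ , \]
where the sum is over all $j$. Now take expectations, apply Lemma~\ref{lem:kkt} to each $z^j$, and use that $\sum_j2^{-\sum_tj_t}=2^T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Let $U=(y_t,\sigma_t)_t$ be as in Lemma~\ref{lem:kkt}, with $(W_S,U)$ independent of $(G,Z)$. Let $M=T\ln\pi+\E\sum_t\ln\sigma_t$.

Multiplying all $\sigma_t$ by a common factor cannot improve $U$. Differentiating with respect to that factor gives $\E\sum_t(1+\|X_t-y_t\|^2)/\sigma_t=T$. We bound the entropy of $Y$ by its cross-entropy with independent Gaussians that have means $\sum_u\sqrt{g_u}\,G_u(t)(y_t)_u$ and variances $\sigma_t$. This gives
\begin{equation}
\label{eq:hup}
 \dent(Y\mid U,G)\le M+\E\sum_t\frac{1+\|X_t-y_t\|^2}{\sigma_t}=M+T\ .
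\end{equation}

Next, let $X'$ be a fresh sample from the law of $X$ given $(U,W_B)$. The density of $Y$ given $(U,W_B,G)$, evaluated at $Y$, is
\[ \pi^{-T}\,\E_{X'}\prod_t\exp\Big(-\Big|Z(t)+\sum_u\sqrt{g_u}\,G_u(t)\big(X_u(t)-X'_u(t)\big)\Big|^2\Big)\ . \]
For fixed $X$ and $X'$, the mean of this product over $(G,Z)$ is $\prod_t(2+\|X_t-X'_t\|^2)^{-1}$. This is at most $\prod_tq_t/\sigma_t$, with $q_t$ as in Lemma~\ref{lem:spread} for $x=X$. By Jensen's inequality over $(G,Z)$,
\[ \dent(Y\mid U,W_B,G)\ge M-\E\ln\E_{X'}\prod_tq_t\ . \]
Conditioning on a value $w$ of $W_B$ increases the mean of a non-negative variable by a factor of at most $1/\Pr[W_B=w\mid U]$. So, by Cauchy--Schwarz and Lemma~\ref{lem:spread}, on the event $W_B=w$,
\[ \E_{X'}\prod_tq_t\le\Big(\frac{(8e^3)^T}{\Pr[W_B=w\mid U]}\Big)^{1/2}\ . \]
Hence, $\dent(Y\mid U,W_B,G)\ge M-3T-\frac12\Ent(W_B\mid U)$. Subtracting this from (\ref{eq:hup}),
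\[ \Ent(W_B\mid U)-\Ent(W_B\mid Y,U,G)=\Inf(W_B;Y\mid U,G)\le4T+\tfrac12\Ent(W_B\mid U)\ . \]
Therefore,
\begin{equation}
\label{eq:known}
 \Ent(W_B\mid U)\le8T+2\,\Ent(W_B\mid Y,G)\ .
\end{equation}

Finally, $\Inf(W_S;U)\ge\Inf(W_B;U)+\Inf(W_{S\setminus B};U)$, since the messages are independent. Deleting the coordinates of $B$ from $U$ gives a description for $S\setminus B$, and increases neither its cost nor its information. Thus, $\Psi(S,g)\ge\Inf(W_B;U)+\Psi(S\setminus B,g)$, and the lemma follows from (\ref{eq:known}).
\end{proof}

\subsection{The Upper Bound.}

\begin{theorem}
\label{thm:converse}
For every $R\in\calC$ and every $S\subseteq L$, we have $\sum_{v\in S}R_v=O(F(S))$. If the mean gains are known exactly $(\kappa=1)$, then $\sum_{v\in S}R_v=O(F(S)+|S|)$.
\end{theorem}

Removing senders never hurts the remaining receivers, which can draw the missing messages and fading coefficients themselves and add the corresponding signals. We may therefore assume that $S=L$.

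We use a random hierarchy of \emph{cells}. For each level $k$ from $\min_va_v$ to $\max_vb_v$, the cells of level $k$ partition the senders and receivers, and refine the cells of level $k+1$. They form an ordered forest. A cell \emph{precedes} another if a depth-first traversal enters it first. A cell of level $k$ is \emph{active} if it contains the sender of a link that is alive at scale $k$. The following lemma is proved in the appendix, by the usual random partitioning of doubling metrics (cf.~\cite{GKL03}).

\begin{lemma}
\label{lem:cells}
There are a constant $\varepsilon>0$ and a random hierarchy with these properties.
\begin{enumerate}
\item Cells of level $k$ have diameter at most $2^{k-1}$.
\item The expected number of active cells is $O(F(L))$.
\item Each link $v$ is \emph{good} with probability at least $1/4$. This means that all senders and receivers within distance $\varepsilon\ell_v$ of $r_v$ lie in one cell of level $a_v$, and that this cell precedes the cell of level $a_v$ that contains $s_v$.
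\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Thm.~\ref{thm:converse}]
Let $R$ be achievable, and fix a hierarchy. The cells of levels $a_v,\ldots,b_v$ that contain $s_v$ form a path of active cells. Let $\calT$ be a connected component of the active cells, and let $S_0$ be the set of good links whose paths lie in $\calT$. We show that
\begin{equation}
\label{eq:component}
 \sum_{v\in S_0}R_v=O(|\calT|)\ .
\end{equation}
The theorem follows by summing over the components and taking expectations.

The argument uses finitely many admissible gain matrices, which do not depend on $T$. For each $T$, we can thus fix a seed so that the error probabilities under all of them are $o(1)$.

For each cell $Q$, of level $k$, choose a point $x_Q\in Q$ and define the gains
\[ g^Q_u=(2^k+d(x_Q,s_u))^{-\alpha}\ . \]
The gains of a cell and of its parent are within a factor of $3^\alpha$ of each other.

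We traverse $\calT$ depth-first, and maintain a set $S$ of remaining links, initially $S_0$. When we first enter a cell $Q$ of level $k$, we remove the links $v$ with $a_v=k$ and $s_v\in Q$. We track the value $\Psi(S,g^Q)$, where $Q$ is the current cell.

\myparagraph{The initial value.}
Let the root of $\calT$ have level $k_0$. Each $v\in S_0$ has $b_v\le k_0$, and so $\mu_v\le2^{\alpha k_0}$. Its sender lies in a cell of $\calT$ of level $0$, which has diameter at most $1/2$. Hence, $|S_0|\le2^{\alpha k_0}|\calT|$. By (\ref{eq:range}), the initial value is at most $3T\ln(1+|\calT|)$.

\myparagraph{Moving.}
There are at most $2|\calT|$ moves. By (\ref{eq:lip}), each increases the value by $O(T)$.

\myparagraph{Removing links.}
Suppose that we enter $Q$, of level $k$, and that $v$ is to be removed there. We claim that
\begin{equation}
\label{eq:far}
 d_{uv}>\varepsilon\ell_v>\varepsilon2^{k-1}\quad\text{for all }u\in S\ .
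\end{equation}
Suppose that $u\in S_0$ has $d_{uv}\le\varepsilon\ell_v$. Since $v$ is good, $s_u$ lies in a cell $Q'$ of level $k$ that precedes $Q$. The cell at which $u$ is removed also contains $s_u$, so it is $Q'$, an ancestor of $Q'$, or a descendant of $Q'$. In each case it precedes $Q$. So $u$ has already been removed, which proves the claim.

The links to be removed at $Q$ have their receivers within distance $2^{k+1}$ of $x_Q$. For any constant $\eta>0$, we can split them into $O(1)$ batches, so that the receivers of a batch are within distance $\eta2^k$ of each other. We remove the batches one at a time.

Let $B$ be a batch, let $r^*$ be one of its receivers, and let $g^*_u=d(s_u,r^*)^{-\alpha}$ for $u\in S$. By (\ref{eq:far}),
\[ |d(s_u,r^*)-d_{uv}|\le(2\eta/\varepsilon)\,d_{uv}\quad\text{for all }u\in S,\ v\in B. \]
Since $\kappa>1$, we can choose $\eta$ so small that the gains $g^*$ are admissible at every receiver of $B$. Then all messages of $B$ can be decoded from the single signal $Y$ of Lemma~\ref{lem:potential} with gains $g^*$. By Fano's inequality, $\Ent(W_B\mid Y,G)=o(T)$.

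Moreover, $d(s_u,r^*)>\varepsilon2^{k-1}$ and $d(r^*,x_Q)\le2^{k+1}$, so $g^*$ and $g^Q$ are within a constant factor of each other on $S$. By Lemma~\ref{lem:potential} and two applications of (\ref{eq:lip}),
\[ \Psi(S,g^Q)-\Psi(S\setminus B,g^Q)\ge T\sum_{v\in B}R_v-O(T)-o(T)\ . \]

There are $O(|\calT|)$ batches in total, and the final value is non-negative. Adding up all changes, dividing by $T$, and letting $T\to\infty$ proves (\ref{eq:component}).

If $\kappa=1$, we let each link be its own batch. This adds $O(|S_0|)$ to the right side of (\ref{eq:component}).
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:sum}]
Run \alg{Select} on both instances, and let $h$ be the larger of the two sums of heights. By Lemmas~\ref{lem:select} and~\ref{lem:layers}, $F(L)=O(h)$ and the sum capacity is $\Omega(h)$. By Thm.~\ref{thm:converse}, the sum capacity is $O(F(L))$. The $O(n\log\Gamma)$ layers are computed in polynomial time.
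\end{proof}

\section{Approximating the Capacity Region Using SINR Schedules.}
\label{sec:region}

We now turn from the total rate to arbitrary traffic. Let $\Lambda=\log\log\Gamma$.

\begin{theorem}
\label{thm:region}
There are constants $c,C>0$ such that $c\,\calS\subseteq\calC\subseteq C\Lambda\,\calS$ for every instance. Given weights $w_v\ge0$, one can find in polynomial time a schedule whose weighted rate is $\Omega(1/\Lambda)$ times $\max_{R\in\calC}\sum_vw_vR_v$.
\end{theorem}

The first inclusion was noted in Section~\ref{sec:model}. Since $\calS$ is closed, convex and downward closed, the second inclusion follows from the claim about weights. To prove that claim, we discard the links of weight zero and round the other weights to powers of two. Let $S_i=\{v:w_v\ge2^i\}$ for $i\in\mathbb{Z}$. By Thm.~\ref{thm:converse}, every $R\in\calC$ satisfies
\begin{equation}
\label{eq:weighted}
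 \sum_vw_vR_v\le\sum_i2^i\sum_{v\in S_i}R_v=O\Big(\sum_kV_k\Big),\qquad\text{where }V_k=\sum_i2^iN_k(S_i)\ .
\end{equation}
We treat the scales $k\le0$ and $k\ge1$ separately.

\subsection{Scales Within Range.}

\begin{lemma}
\label{lem:low}
Some schedule has weighted rate $\Omega(\frac1\Lambda\sum_{k\le0}V_k)$.
\end{lemma}

Run \alg{Select} on the lower instance, ordered by non-increasing weight, with ties ordered by non-decreasing $a_v$. Each $S_i$ is a prefix, so Lemma~\ref{lem:select} gives
\begin{equation}
\label{eq:lowvalue}
 \sum_{k\le0}V_k=O\Big(\sum_{v\in A}w_vh_v\Big)\ .
\end{equation}
For $H=h_0,2h_0,4h_0,\ldots$, let $A^H=\{v\in A:H\le h_v<2H\}$. By (\ref{eq:cap}), the heights are $O(\log\Gamma)$, so there are $O(\Lambda)$ such classes. Let $\delta(u,v)$ be the least distance between an endpoint of $u$ and an endpoint of $v$. We separate the links of a class in two steps, and then assign powers.

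\begin{lemma}
\label{lem:thin}
There is a set $K^H\subseteq A^H$ with at least a third of the weight of $A^H$, such that $\delta(u,v)\ge2^{a_v+H-1}$ for all distinct $u,v\in K^H$ with $a_u\ge a_v$.
\end{lemma}

\begin{proof}
Say that $v\in A^H$ is \emph{near} a point $x$ if $d(s_v,x)\le2^{a_v+H}$. Two links of the same weight cannot be near the same point. Indeed, if $v$ precedes $v'$, then $a_v\le a_{v'}$, and we would have $d(s_v,s_{v'})\le2^{a_{v'}+H+1}$, contrary to (\ref{eq:sep}).

Say that $u\ne v$ \emph{blocks} $v$ if $a_u\ge a_v$ and $v$ is near an endpoint of $u$. Then $d(s_u,s_v)<2^{a_u+2H}$. By (\ref{eq:sep}), it follows that $u$ precedes $v$ and that $a_u\ne a_v$. By the choice of the order, $w_u>w_v$.

The links blocked by $u$ therefore weigh at most $2(w_u/2+w_u/4+\cdots)=2w_u$ in total. Scan $A^H$ in order, and keep each link that is not blocked by a link already kept. This retains a third of the weight, and no kept link blocks another. For kept links with $a_u\ge a_v$, we get $\delta(u,v)\ge2^{a_v+H}-\ell_v\ge2^{a_v+H-1}$.
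\end{proof}

Let $f(j)=(1+j)^{2/(\alpha-m)}$. Two links $u,v\in K^H$ with $a_u\ge a_v$ \emph{conflict} if
\[ \delta(u,v)<2^{a_v+H/2}f(a_u-a_v)\ . \]

\begin{lemma}
\label{lem:color}
The sets $K^H$ can be partitioned into a total of $O(\Lambda)$ conflict-free sets.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:thin}, a conflict requires $f(a_u-a_v)>2^{H/2-1}$. Since $a_u-a_v=O(\log\Gamma)$, conflicts occur only when $H=O(\Lambda)$, that is, in $O(\log\Lambda)$ classes. Each other class is a single conflict-free set.

Suppose that two links $u,u'$ conflict with $v$, and that $j=a_u-a_v$ and $j'=a_{u'}-a_v$ satisfy $0\le j\le j'$. Then
\[ 2^{a_u+H-1}\le\delta(u,u')\le\delta(u,v)+\ell_v+\delta(v,u')\le3\cdot2^{a_v+H/2}f(j')\ , \]
so $f(j')\ge2^{j+h_0/2-3}$. As $f$ grows polynomially, this forces $j'\ge j^2+2$ when $h_0$ is large enough. Hence, $v$ conflicts with $O(\log\Lambda)$ links $u$ that have $a_u\ge a_v$. Greedy coloring by non-increasing $a_v$ uses $O(\log\Lambda)$ colors for the class. The total number of sets is $O(\Lambda+\log^2\Lambda)=O(\Lambda)$.
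\end{proof}

The next lemma adapts the power assignment and analysis of Kesselheim \cite{Kes11}.

\begin{lemma}
\label{lem:power}
For each conflict-free $K\subseteq K^H$, there are powers $p_v=O(1)$ under which every link of $K$ has SINR $\Omega(2^{\alpha H/4})$.
\end{lemma}

\begin{proof}
List $K$ by non-increasing $a_v$, and write $u\succ v$ if $u$ is listed before $v$. We first show that, for each $v$,
\begin{equation}
\label{eq:tau}
 \sum_{u\succ v}\Big(\frac{\ell_v}{\delta(u,v)}\Big)^\alpha\le\tau\quad\text{and}\quad\sum_{u\prec v}\Big(\frac{\ell_u}{\delta(u,v)}\Big)^\alpha\le\tau,\qquad\text{where }\tau=O(2^{-\alpha H/2})\ .
\end{equation}
Consider the links $u\ne v$ with a given value of $a_u$. Let $j=|a_u-a_v|$ and $r=2^{\min\{a_u,a_v\}+H/2}$. These links are at distance at least $r$ from each other, and at least $f(j)r$ from $v$. By (\ref{eq:packing}), applied at both endpoints of $v$, they contribute $O(2^{-\alpha H/2}f(j)^{m-\alpha})=O(2^{-\alpha H/2}(1+j)^{-2})$. Summing over $j$ proves (\ref{eq:tau}), with a constant that does not depend on $h_0$.

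Let $\beta=2^{\alpha H/4}$ and $\theta=2\cdot3^\alpha\beta\tau=O(1/\beta)$. For $h_0$ large enough, $\theta\le1/2$. In the listed order, define
\[ p_v=\beta\ell_v^\alpha(1+I_v^+),\qquad\text{where }I_v^+=\sum_{u\succ v}p_u/d_{uv}^\alpha\ . \]
By (\ref{eq:cap}), $\beta\ell_v^\alpha\le4^{\alpha h_0}$. By (\ref{eq:tau}) and induction, $p_v\le2\cdot4^{\alpha h_0}$.

It remains to bound $I_v^-=\sum_{i\prec v}p_i/d_{iv}^\alpha$. For $i\prec v$, we have $\ell_i\le d_{iv}$. So, for any $u$, $d_{uv}\le d_{ui}+\ell_i+d_{iv}\le3\max\{d_{ui},d_{iv}\}$, and
\[ \frac{\ell_i^\alpha}{d_{ui}^\alpha d_{iv}^\alpha}\le\frac{3^\alpha}{d_{uv}^\alpha}\Big(\frac{\ell_i^\alpha}{d_{ui}^\alpha}+\frac{\ell_i^\alpha}{d_{iv}^\alpha}\Big)\ . \]
Let $J_v=p_v/\ell_v^\alpha=\beta(1+I_v^+)$ be the received signal. Substituting the definition of $p_i$ and using (\ref{eq:tau}),
\[ I_v^-=\beta\sum_{i\prec v}\frac{\ell_i^\alpha}{d_{iv}^\alpha}+\beta\sum_{u\in K}p_u\sum_{i\prec u,\ i\prec v}\frac{\ell_i^\alpha}{d_{ui}^\alpha d_{iv}^\alpha}\le\theta\,(1+I_v^++J_v+I_v^-)\ . \]
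Thus, $I_v^-\le4\theta J_v$, and $\SINR_v\ge1/(1/\beta+4\theta)=\Omega(\beta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
By Lemma~\ref{lem:power}, each set of Lemma~\ref{lem:color} can transmit with rate $\Omega(h_v)$ on each of its links $v$. By Lemma~\ref{lem:thin}, the weighted rates of these $O(\Lambda)$ sets add up to $\Omega(\sum_{v\in A}w_vh_v)$. Choose the best set and apply (\ref{eq:lowvalue}).
\end{proof}

\subsection{Scales Beyond Range.}

\begin{lemma}
\label{lem:high}
For each $k\ge1$, some schedule has weighted rate $\Omega(kV_k)$.
\end{lemma}

\begin{proof}
Scan the pairs $(v,i)$ such that $v$ is alive at scale $k$ in $S_i$, by non-increasing $i$. Select a pair if $s_v$ is at distance at least $2^{k+3}$ from the senders of all pairs selected earlier. (It suffices to scan the values of $i$ for which $2^i$ is a weight.) Each pair $(v,i)$ is then within distance $2^{k+3}$ of a selected pair $(v',i')$ with $i'\ge i$. So $N_k(S_i)$ is at most a constant times the number of selected pairs with $i'\ge i$. It follows that $V_k=O(\sum2^{i'})$, where the sum is over the selected pairs.

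For a selected pair $(v,i)$, more than $2^{\alpha(k-1)}$ links of $S_i$ have their senders within distance $1$ of $s_v$. These groups are disjoint. Let the links of each group take turns, transmitting with power $2^{\alpha(k-1)}$. This respects the power budget. Each active link receives a signal of at least $2^{\alpha(k-1)}$ and, by (\ref{eq:packing}), interference $O(1)$. It thus has rate $\Omega(k)$ and weight at least $2^i$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:region}]
We have $V_k=0$ for $k>1+\frac1\alpha\log n$. Bounding the harmonic sum gives $\sum_{k\ge1}V_k=O(\Lambda)\cdot\max_{k\ge1}kV_k$. By (\ref{eq:weighted}), the best of the schedules from Lemmas~\ref{lem:low} and~\ref{lem:high} has the required weighted rate. All steps take polynomial time.
\end{proof}

\section{Scheduling vs.\ Coding.}

Thm.~\ref{thm:region} applies directly to the time needed to serve given demands. For a vector $x$ of demands, the least time per unit of demand is $\inf\{t:x/t\in\calC\}$ with arbitrary codes, and $\inf\{t:x/t\in\calS\}$ with SINR schedules.

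\begin{corollary}
For every instance and every vector of demands, arbitrary coding is faster than the best SINR schedule by a factor of at most $O(\log\log\Gamma)$.
\end{corollary}

\subsection{A Lower Bound.}

We show that this factor cannot be improved. The construction lies on a line, and hence also in the plane.

\begin{theorem}
\label{thm:lower}
For every power of two $n\ge2$, there are $n$ links of equal length on a line, with $\log\log\Gamma=\Theta(\log n)$, whose sum capacity is $\Omega(n\log n)$, while every vector in $\calS$ has total rate $O(n)$.
\end{theorem}

\begin{proof}
Let $n=2^K$, $M_i=2^{2^{i+1}}$, and $\lambda=1/M_{K+1}$. For each $x\in\{0,1\}^K$, form a link with its sender at $\lambda\sum_{i=1}^Kx_iM_i$ and its receiver at distance $\lambda$ to the right. If the highest coordinate in which two links differ is $i$, then all distances between their endpoints lie in $[\lambda M_i/2,\,2\lambda M_i]$. Also, $\log\Gamma=\Theta(n)$.

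For $1\le i\le K$, the $2^{K-i+1}$ links with $x_1=\cdots=x_{i-1}=0$ are at mutual distance at least $\lambda M_i/2$. They show that $N_k\ge2^{K-i+1}$ for each of the $2^i$ scales $k$ with $\lambda M_{i-1}\le2^k\le\lambda M_i/2$. These ranges of scales are disjoint, so $F(L)\ge2Kn$. By Thm.~\ref{thm:sum}, the sum capacity is $\Omega(n\log n)$.

Now fix a power vector $p$, and call a link \emph{strong} if its SINR is at least $1$. The other links contribute a total rate of at most $n$. If there is only one strong link, its rate is at most $\ln(1+\lambda^{-\alpha}\sum_up_u)$. By concavity, the mean of this quantity over a schedule is at most $\ln(1+n\lambda^{-\alpha})=O(n)$.

Suppose that there are several strong links. For each strong $v$, let $i(v)\ge1$ be least such that another strong link $u$ agrees with $v$ in all coordinates above $i(v)$. Then
\[ \SINR_v\le\SINR_v\cdot\SINR_u\le\Big(\frac{d_{uv}d_{vu}}{\lambda^2}\Big)^\alpha\le(2M_{i(v)})^{2\alpha}\ , \]
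so $v$ has rate $O(2^{i(v)})$. The $2^{i(v)-1}$ links that agree with $v$ in the coordinates $i(v),\ldots,K$ include no other strong link. Any two sets of this form are nested or disjoint, so the sets of different strong links are disjoint. Hence, $\sum_v2^{i(v)}\le2n$, and the total rate is $O(n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BET11} F.~Baccelli, A.~El Gamal, and D.~Tse. Interference networks with point-to-point codes. \emph{IEEE Trans. Inf. Theory}, 57(5), 2011.

\bibitem{CWJ20} Y.-C. Chan, J.~Wang, and S.~A. Jafar. Toward an extremal network theory---robust GDoF gain of transmitter cooperation over TIN. \emph{IEEE Trans. Inf. Theory}, 66(6), 2020. arXiv:1901.09885.

\bibitem{Csi74} I.~Csisz\'ar. On an extremum problem of information theory. \emph{Studia Sci. Math. Hungar.}, 9, 1974.

\bibitem{DJ16} A.~G. Davoodi and S.~A. Jafar. Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT. \emph{IEEE Trans. Inf. Theory}, 62(10), 2016. arXiv:1403.1541.

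\bibitem{EK11} A.~El Gamal and Y.-H. Kim. \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{ETW08} R.~Etkin, D.~Tse, and H.~Wang. Gaussian interference channel capacity to within one bit. \emph{IEEE Trans. Inf. Theory}, 54(12), 2008.

\bibitem{GNAJ15} C.~Geng, N.~Naderializadeh, A.~S. Avestimehr, and S.~A. Jafar. On the optimality of treating interference as noise. \emph{IEEE Trans. Inf. Theory}, 61(4), 2015.

\bibitem{GHWW09} O.~Goussevskaia, M.~M. Halld\'orsson, R.~Wattenhofer, and E.~Welzl. Capacity of arbitrary wireless networks. In \emph{INFOCOM}, 2009.

\bibitem{GKL03} A.~Gupta, R.~Krauthgamer, and J.~R. Lee. Bounded geometries, fractals, and low-distortion embeddings. In \emph{FOCS}, 2003.

\bibitem{GK00} P.~Gupta and P.~R. Kumar. The capacity of wireless networks. \emph{IEEE Trans. Inf. Theory}, 46(2), 2000.

\bibitem{Hal12} M.~M. Halld\'orsson. Wireless scheduling with power control. \emph{ACM Trans. Algorithms}, 9(1), 2012.

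\bibitem{HM11} M.~M. Halld\'orsson and P.~Mitra. Wireless capacity with oblivious power in general metrics. In \emph{SODA}, 2011. arXiv:1010.4249.

\bibitem{HT15} M.~M. Halld\'orsson and T.~Tonoyan. How well can graphs represent wireless interference? In \emph{STOC}, 2015. arXiv:1411.1263.

\bibitem{HT17} M.~M. Halld\'orsson and T.~Tonoyan. Universal framework for wireless scheduling problems. arXiv:1705.10104, 2017.

\bibitem{HK81} T.~S. Han and K.~Kobayashi. A new achievable rate region for the interference channel. \emph{IEEE Trans. Inf. Theory}, 27(1), 1981.

\bibitem{Kau68} R.~Kaufman. On Hausdorff dimension of projections. \emph{Mathematika}, 15, 1968.

\bibitem{Kes11} T.~Kesselheim. A constant-factor approximation for wireless capacity maximization with power control in the SINR model. In \emph{SODA}, 2011.

\bibitem{MW06} T.~Moscibroda and R.~Wattenhofer. The complexity of connectivity in wireless networks. In \emph{INFOCOM}, 2006.

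\bibitem{NA14} N.~Naderializadeh and A.~S. Avestimehr. ITLinQ: A new approach for spectrum sharing in device-to-device communication systems. \emph{IEEE J. Sel. Areas Commun.}, 32(6), 2014. arXiv:1311.5527.

\bibitem{NGJV12} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath. Ergodic interference alignment. \emph{IEEE Trans. Inf. Theory}, 58(10), 2012.

\bibitem{NGS09} U.~Niesen, P.~Gupta, and D.~Shah. On capacity scaling in arbitrary wireless networks. \emph{IEEE Trans. Inf. Theory}, 55(9), 2009.

\bibitem{OLT07} A.~\"Ozg\"ur, O.~L\'ev\^eque, and D.~Tse. Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks. \emph{IEEE Trans. Inf. Theory}, 53(10), 2007.

\bibitem{XK04} L.-L. Xie and P.~R. Kumar. A network information theory for wireless communication: Scaling laws and optimal operation. \emph{IEEE Trans. Inf. Theory}, 50(5), 2004.

\end{thebibliography}

\appendix

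\section{Missing proofs}

\subsection{Optimal Descriptions}

\begin{proof}[Proof of Lemma~\ref{lem:kkt}]
Write $W=W_S$, and let $x(w)$ be the codewords of the message tuple $w$. For each description $z$, define a vector $f_z$ by $f_z(w)=e^{-3\cost(x(w),z)}$. The cost tends to infinity as $z$ leaves compact sets, so the vectors $f_z$ together with $0$ form a compact set in a finite-dimensional space. Let $f$ maximize $\E\ln f(W)$ over its convex hull. Then $f$ is positive, and $f=\sum_z\nu(z)f_z$ for a finitely supported probability distribution $\nu$, since any weight on $0$ could be removed with a gain.

Moving $f$ towards $f_{z'}$ cannot increase the objective. Hence,
\begin{equation}
\label{eq:firstorder}
 \E[f_{z'}(W)/f(W)]\le1\quad\text{for every }z'\ .
\end{equation}
The average of the left side under $\nu$ is $1$, so equality holds on the support of $\nu$.

Define $U$ by $\Pr[U=z\mid W=w]=\nu(z)f_z(w)/f(w)$. By the equality just noted, $U$ has law $\nu$, and $\Pr[W=w\mid U=z]=\Pr[W=w]f_z(w)/f(w)$. Thus, $\E[f_{z'}(W)/f_z(W)\mid U=z]$ equals the left side of (\ref{eq:firstorder}). This proves the inequality in the lemma.

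Finally, $\Inf(W;U)+3\,\E\cost(X,U)=-\E\ln f(W)$. For any other $U'$, with law $\nu'$, Jensen's inequality gives
\[ \Inf(W;U')+3\,\E\cost(X,U')\ge-\E\ln\sum_z\nu'(z)f_z(W)\ge-\E\ln f(W)\ . \]
So $U$ is optimal.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cells}}

Independently for each level $k$, do the following. Take a maximal set of senders and receivers with mutual distance at least $2^{k-3}$, called centers, and list them in a fixed order. Choose a radius uniformly from $[2^{k-3},2^{k-2}]$, and assign each point to the first center within that radius. The resulting \emph{clusters} have diameter at most $2^{k-1}$.

A ball of radius $r\le2^k$ can meet the clusters of only $O(1)$ centers. It is split only if the chosen radius is within $r$ of the distance from its midpoint to one of those centers. This has probability $O(r/2^k)$.

Two points lie in the same cell of level $k$ if they lie in the same cluster at every level $i\ge k$. Property (1) is immediate. Order the roots, and the children of each cell, arbitrarily. Then, with probability $1/2$, reverse all of these orders.

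For (2), consider a ball of radius $2^k$. The number of cells of level $k$ that meet it is at most the product, over $i\ge k$, of the number of clusters of level $i$ that meet it. The factors are independent, and the $i$-th has mean $1+O(2^{k-i})$. So the product has mean $O(1)$. The senders alive at scale $k$ are covered by $N_k(L)$ such balls, which gives (2).

For (3), the ball of radius $\varepsilon\ell_v$ around $r_v$ is split at some level $i\ge a_v$ with probability $\sum_{i\ge a_v}O(\varepsilon2^{a_v-i})$. This is at most $1/2$ for a small constant $\varepsilon$. Since $\ell_v>2^{a_v-1}$, the points $r_v$ and $s_v$ lie in different cells of level $a_v$. The reversal swaps the order of these two cells, so the cell of $r_v$ comes first with probability $1/2$, whatever the clusters are. \qed

\end{document}
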